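\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\hd}{d_{\vec{H}}}
\newcommand{\gl}{\mathcal{GL}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\Mod}{\mathrm{Mod}^*}
\newcommand{\St}{\operatorname{St}}

\title[Injections of geodesic lamination space]{Global and local rigidity for injections of geodesic lamination space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ohshika and Papadopoulos showed that the homeomorphisms of the space of geodesic laminations of a closed orientable surface, for the topology of left Hausdorff convergence, are the extended mapping classes. We prove the same conclusion for every continuous locally injective map, with no assumption of surjectivity or of continuity of an inverse. This holds on all orientable surfaces of finite type and complexity at least two, for any orientable target of no larger complexity, and for the Thurston topology as well. We also show that the rigidity is local: a continuous injection defined only near a maximal ending lamination agrees near it with a mapping class. Examples show that the range of surfaces is sharp. In particular, rigidity fails, even for homeomorphisms, on every closed non-orientable hyperbolic surface.
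\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,n}$ be a connected orientable surface of genus $g$ with $n$ punctures, with a complete hyperbolic metric of finite area. Its complexity is $\xi(S)=3g-3+n$, and its extended mapping class group is denoted by $\Mod(S)$. Rigidity theorems for actions of this group come in several strengths. For the curve graph $\cc(S)$, apart from a few small surfaces, the following maps are induced by mapping classes:
\begin{enumerate}
\item automorphisms \cite{Iv,Ko,Luo};
\item locally injective self-maps \cite{Sh}, and even edge-preserving ones \cite{HH1,HH2,Ir1,Ir2};
\item locally injective maps defined only on suitable finite subgraphs \cite{AL1,AL2}.
\end{enumerate}

For spaces of laminations with their non-Hausdorff topologies, the results known to us are of the first kind. Unmeasured laminations are treated in \cite{Pa,Oh,Al}. Let $\gl(S)$ be the set of non-empty compact geodesic laminations on $S$. Charitos, Papadoperakis and Papadopoulos \cite{CPP} identified $\Mod(S)$ with the homeomorphism group of $\gl(S)$ for the Thurston topology, when $\xi(S)\geq2$ and $S\neq S_{1,2}$. For closed $S$, Ohshika and Papadopoulos \cite{OP} identified it with the group of bijections $f$ such that both $f$ and $f^{-1}$ preserve left Hausdorff convergence. Recently they proved a related theorem for the combinatorial automorphisms of the unit sphere of Thurston's norm, whose faces correspond to chain-recurrent laminations \cite{OP2}.

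In this paper we prove theorems of the second and third kinds for $\gl(S)$. We first recall the topologies.

\begin{definition}
For $\lambda,\mu\in\gl(S)$, let $\hd(\mu,\lambda)$ be the infimum of the $\epsilon$ such that $\mu$ lies in the $\epsilon$-neighbourhood of $\lambda$. The sets $\{\mu\mid\hd(\mu,\lambda)<\epsilon\}$ form a basis of the \emph{left topology}, and the sets $\{\mu\mid\hd(\lambda,\mu)<\epsilon\}$ form a basis of the \emph{right topology}.
\end{definition}

The left topology is that of \cite{OP}, and the right topology is the Thurston topology. In the next two statements, $S'$ is another connected orientable hyperbolic surface of finite area. The two lamination spaces either both carry the left topology or both carry the right one.

\begin{theorem}\label{main}
Suppose that $\xi(S)\geq2$ and $\xi(S')\leq\xi(S)$. Every continuous locally injective map $f:\gl(S)\to\gl(S')$ is induced by a homeomorphism $S\to S'$, which is unique up to isotopy.
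\end{theorem}

In particular, an injection $f:\gl(S)\to\gl(S)$ comes from a mapping class as soon as it satisfies the single implication
\[
\hd(\lambda_i,\mu)\to0\ \Longrightarrow\ \hd(f(\lambda_i),f(\mu))\to0 .
\]
There is no exception in low complexity, in contrast with the isomorphisms $\cc(S_{0,5})\cong\cc(S_{1,2})$ and $\cc(S_{0,6})\cong\cc(S_{2,0})$.

An \emph{ending lamination} is a minimal lamination $\lambda$ which crosses every simple closed geodesic. The set $E(\lambda)$ of laminations containing $\lambda$ is then finite. It equals $\{\lambda\}$ when $\lambda$ is also maximal, which is the generic case.

\begin{theorem}\label{local}
Suppose that $\xi(S)\geq2$ and $\xi(S')\leq\xi(S)$. Let $\lambda$ be an ending lamination on $S$, let $U$ be an open set containing $E(\lambda)$, and let $f:U\to\gl(S')$ be a continuous injection. Then there is a homeomorphism $S\to S'$, unique up to isotopy, which induces $f$ on a neighbourhood of $E(\lambda)$.
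\end{theorem}

Thus an arbitrarily small neighbourhood of one maximal ending lamination determines the surface. The next theorem shows what happens when the hypotheses are relaxed.

\begin{theorem}\label{sharp}
Statements (a)--(d) hold for both topologies.
\begin{enumerate}[(a)]
\item If $\xi(S)=1$, some homeomorphism of $\gl(S)$ is not induced by a mapping class.
\item The same is true for every non-orientable hyperbolic surface of finite area other than the twice-punctured projective plane.
\item If $2\leq g<g'$, there is a continuous injection $\gl(S_{g,0})\to\gl(S_{g',0})$.
\item If $S$ has positive genus, there is a continuous self-map of $\gl(S)$ which is at most two-to-one and is not injective.
\item For the left topology, Theorem \ref{local} fails at every non-maximal ending lamination $\lambda$ if $E(\lambda)$ is replaced by $\{\lambda\}$.
\end{enumerate}
\end{theorem}

We also deduce that the theorem of \cite{OP} holds for compact laminations on orientable surfaces of infinite type (Corollary \ref{infinite}).

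The order of the argument, from curves to spiralling leaves and then to finite laminations, comes from \cite{CPP,OP}. So do the uses of chains of sublaminations and of limits of Dehn twists. Those papers recognise each type of lamination by properties invariant under homeomorphisms, and an injection need not preserve such properties. We use instead the chains of greatest possible length. The local statement is obtained by moving the finite rigid sets of Aramayona and Leininger around a point at infinity of $\cc(S)$.

\section{Preliminaries}

From now on, topological terms refer to the ordinary Hausdorff topology unless ``left'' or ``right'' is specified. A \emph{lamination} is an element of $\gl(S)$, and a \emph{curve} is a simple closed geodesic. We write $\xi=\xi(S)$. The following facts are standard; see \cite{Th,CEG,PH}.

The space $\gl(S)$ is compact, and a homeomorphism of surfaces induces an inclusion-preserving homeomorphism of lamination spaces. A sequence converges to $\mu$ in the left (respectively right) topology if and only if each of its accumulation points is contained in (respectively contains) $\mu$. Left-open and right-open sets are open. Two laminations \emph{cross} if they have leaves meeting transversely. This is an open condition, and when it fails the union is a lamination. We denote by $\St(\mu)$ the set of laminations which do not cross $\mu$.

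A lamination consists of at most $\xi$ minimal components and finitely many non-compact isolated leaves, whose ends accumulate on minimal components. It is \emph{finite} if its minimal components are curves. Minimal laminations are limits of curves, and finite laminations are dense \cite[Theorem 4.2.14]{CEG}. Every lamination becomes maximal after adding finitely many leaves. The complementary regions of a maximal lamination are ideal triangles and once-punctured monogons. If $\xi\geq2$, maximal ending laminations exist; see for instance \cite{MS}.

If $\xi=1$, the minimal component of a lamination is the support of a unique point of the circle $\mathcal{PML}(S)$, its \emph{slope}. The slope depends continuously on the lamination.

\begin{definition}
The \emph{height} $h(\mu)$ is the number of minimal components of $\mu$ plus the number of its non-compact isolated leaves.
\end{definition}

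\begin{lemma}\label{height}
If $\mu\subsetneq\nu$, then $h(\mu)<h(\nu)$, and $\mu$ belongs to a chain $\nu_1\subsetneq\dots\subsetneq\nu_{h(\nu)}=\nu$ with $h(\nu_j)=j$. Moreover $h(\nu)\leq3\xi$, with equality exactly when $\nu$ is maximal and contains a pants decomposition.
\end{lemma}

\begin{proof}
To obtain the chain, first build $\mu$ and then the rest of $\nu$, one piece at a time, in each case adding minimal components before isolated leaves.

For the bound we may assume that $\nu$ is maximal. By area, its complement consists of $n$ punctured monogons and $4g-4+n$ triangles, with $4\xi$ sides in all. Each non-compact isolated leaf accounts for two sides, so there are at most $2\xi$ such leaves. The remaining sides lie on the minimal components which are not curves, and each such component has boundary leaves. Hence there are exactly $2\xi$ such leaves if and only if $\nu$ is finite. There are at most $\xi$ minimal components, and the lemma follows.
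\end{proof}

A \emph{spiral leaf} is a non-compact simple geodesic $\ell$ whose closure $\bar\ell$ is a finite lamination. We write $\omega(\ell)=\bar\ell\setminus\ell$, a union of one or two curves. Each end of $\ell$ spirals onto one side of a curve. Its \emph{sign} is $+$ if it follows the boundary orientation of that side, and $-$ otherwise. The leaf is determined by these signs and by an isotopy class of essential simple arcs in the surface cut along $\omega(\ell)$. We call $\ell$ a \emph{loop at $c$} if both ends lie on the same side of a curve $c$; they then have the same sign. Otherwise $\ell$ is a \emph{seam}.

A neighbourhood of the arc and of the sides which it meets is a pair of pants. Its geodesic realisation is an open pair of pants $Q(\ell)$ containing $\ell$, possibly with cusps. In particular $\bar\ell\in\St(P)$ for some pants decomposition $P$.

Let $Q$ be a pair of pants with $k$ geodesic sides, numbered $1,\dots,k$, and $3-k$ cusps. Two of these sides may be the two sides of one curve. There are $2k^2$ spiral leaves in $Q$. We denote the loops by $\epsilon e_i$ and the seams by $\epsilon e_i+\delta e_j$ $(i\neq j)$, where $\epsilon,\delta$ are the signs. For distinct leaves we have:
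\begin{equation}\label{rules}
\begin{minipage}{0.85\textwidth}
the leaves of $Q$ disjoint from $\epsilon e_i$ are the seams $\epsilon e_i\pm e_j$, and two seams are disjoint if and only if their signs agree on each common side.
\end{minipage}
\end{equation}
For a pants decomposition $P$, let $A(P)$ be the complex whose simplices are the sets of pairwise disjoint spiral leaves in $S\setminus P$.

\begin{lemma}\label{sphere}
The complex $A(P)$ is a sphere of dimension $2\xi-1$. Its isomorphism type determines, for each $k$, the number of components of $S\setminus P$ with $k$ sides.
\end{lemma}

\begin{proof}
The complex is a join over the pairs of pants. By \eqref{rules}, for $k=1,2,3$ the factor is respectively a pair of points, an octagon, and an octahedron with each face cut into four triangles. It is thus a $(k-1)$-sphere, and the numbers $k$ add up to $2\xi$. In a pair of pants any two loops cross, and each seam crosses a loop. So the pairs of pants correspond to the components of the graph of non-adjacent pairs of vertices of $A(P)$, and these components have $2k^2$ vertices.
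\end{proof}

For an open set $U\subset\gl(S)$ we put
\[
U_0=U,\qquad U_{r+1}=\{\mu\mid\St(\mu)\subset U_r\}.
\]
These sets decrease with $r$. They are open, because $\gl(S)$ is compact and crossing is an open condition. If $U=\gl(S)$, they all equal $\gl(S)$.

\begin{lemma}\label{ending}
Let $\xi\geq2$, let $\lambda$ be an ending lamination, and let $U\supset E(\lambda)$ be open.
\begin{enumerate}[(a)]
\item Each $U_r$ contains $E(\lambda)$ and contains a curve.
\item $U$ is a neighbourhood of $E(\lambda)$ for the left and right topologies.
\item There is an open set $V$ with $E(\lambda)\subset V\subset U$ such that any two curves in $V$ are joined by a path in $\cc(S)$ whose vertices lie in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complementary regions of $\lambda$ are ideal polygons with at most one puncture, so $\St(\lambda)=E(\lambda)$. This gives (a) by induction, since $\lambda$ is a limit of curves. If a sequence converges to an element of $E(\lambda)$ in the left or right topology, its accumulation points lie in $\St(\lambda)$. This gives (b).

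The graph $\cc(S)$ is Gromov hyperbolic \cite{MM}, and its boundary is the set of ending laminations. A sequence of curves tends to the boundary point $\lambda$ if and only if all its Hausdorff accumulation points contain $\lambda$ \cite{Kl,Ham}. If (c) failed, there would be curves $a_i,b_i$ tending to this boundary point, and a vertex $x_i\notin U$ on a geodesic from $a_i$ to $b_i$. The Gromov products satisfy $(a_i|x_i)\geq(a_i|b_i)\to\infty$. Hence $x_i$ also tends to $\lambda$, and so $x_i\in U$ for large $i$, a contradiction.
\end{proof}

We call $S_{1,2}$ and $S_{2,0}$ the \emph{hyperelliptic surfaces}. Their hyperelliptic involution $\iota$ preserves the orientation, fixes every curve, and exchanges the two sides of every non-separating curve. We shall use the following known results.

\begin{theorem}\label{known}
Let $\xi\geq2$.
\begin{enumerate}[(a)]
\item \textup{\cite{Iv,Ko,Luo}} The homomorphism $\Mod(S)\to\operatorname{Aut}\cc(S)$ is onto unless $S=S_{1,2}$. Its kernel is $\langle\iota\rangle$ if $S$ is hyperelliptic and is trivial otherwise. The quotient by $\iota$ induces an isomorphism $\cc(S_{1,2})\cong\cc(S_{0,5})$.
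\item \textup{\cite{AL2}} Every finite set of curves is contained in a finite subgraph $X$ such that each injective edge-preserving map $X\to\cc(S)$ extends to a unique automorphism of $\cc(S)$.
\item \textup{\cite{HH1,HH2,Ir1,Ir2}} Every edge-preserving map $\cc(S)\to\cc(S)$ is an automorphism.
\end{enumerate}
\end{theorem}

For $S_{1,2}$, parts (b) and (c) follow from the case of $S_{0,5}$.

\section{Actions on curves}

Until \S\ref{s:examples} we assume that $\xi\geq2$ and $\xi(S')\leq\xi$.

\begin{definition}
Let $U\subset\gl(S)$ be open. A map $f:U\to\gl(S')$ is \emph{admissible} if it is continuous for the left topologies or for the right topologies, and if it is injective on $[\mu,\nu]=\{\rho\in U\mid\mu\subset\rho\subset\nu\}$ for all $\mu,\nu\in U$.
\end{definition}

The maps of Theorems \ref{main} and \ref{local} are admissible, because $[\mu,\nu]$ lies in every left neighbourhood of $\nu$ and in every right neighbourhood of $\mu$. In this section $f$ is an admissible map.

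\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item If $\mu\subsetneq\nu$ belong to $U$, then $f(\mu)\subsetneq f(\nu)$. In particular, two elements of $U$ whose union belongs to $U$ have images which do not cross.
\item Suppose that $\mu$ and its sublaminations belong to $U$. If $\mu_i\to\mu$ and $f(\mu_i)=\varphi(\mu_i)$ for a homeomorphism $\varphi:S\to S'$, then $f(\mu)\supset\varphi(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion $\mu\subset\nu$ means that $\hd(\mu,\nu)=0$. Continuity, applied to a constant sequence, gives $f(\mu)\subset f(\nu)$, and the inclusion is strict by admissibility. Part (b) is immediate for the left topology. For the right topology, continuity gives $f(\mu)\subset\varphi(\mu)$. By (a) and Lemma \ref{height} we have $h(f(\mu))\geq h(\mu)$, so this inclusion is an equality.
\end{proof}

\begin{lemma}\label{rank}
Let $P$ be a pants decomposition with $\St(P)\subset U$. Then $\xi(S')=\xi$, the map $f$ preserves height on $\St(P)$, and it takes each component of $P$ to a curve. In particular, $f$ takes every curve in $U_1$ to a curve.
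\end{lemma}

\begin{proof}
Let $\mu\in\St(P)$, and let $\nu$ be a maximal lamination containing $\mu\cup P$. Then $\mu$ lies in a chain of $3\xi$ laminations ending at $\nu$. The heights of their images increase strictly and are at most $3\xi(S')\leq3\xi$. So these heights are $1,\dots,3\xi$, and $\xi(S')=\xi$. By Lemma \ref{height}, $f(\nu)$ is finite, so its sublaminations of height one are curves.
\end{proof}

\begin{lemma}\label{type}
Suppose in addition that $f$ is injective. Then $P'=f(P)$ is a pants decomposition, and for each $k$ the surfaces $S\setminus P$ and $S'\setminus P'$ have the same number of components with $k$ sides. Hence $S'$ is homeomorphic to $S$.
\end{lemma}

\begin{proof}
The lamination $P'$ has height $\xi$ and contains $\xi$ distinct curves. For a vertex $\ell$ of $A(P)$, Lemma \ref{rank} gives $f(P\cup\ell)=P'\cup\ell'$ for a vertex $\ell'$ of $A(P')$. The map $\ell\mapsto\ell'$ is an injective simplicial map between spheres of the same dimension. It is onto by invariance of domain, so Lemma \ref{sphere} applies. The numbers in question determine the Euler characteristic and the number of cusps.
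\end{proof}

\begin{proposition}\label{curves}
Suppose that $f$ is injective and that $U\supset E(\lambda)$ for an ending lamination $\lambda$. Then there are an open set $V$ with $E(\lambda)\subset V\subset U$ and a homeomorphism $S\to S'$ which agrees with $f$ on all curves in $V$.
\end{proposition}

\begin{proof}
By Lemmas \ref{ending}(a) and \ref{type} we may assume that $S'=S$. On the curves in $U_1$, the map $f$ is an injective edge-preserving map to $\cc(S)$.

Let $X_0$ be a finite set of curves which is fixed pointwise by no non-trivial automorphism of $\cc(S)$. Let $Z$ consist of one curve from each $\Mod(S)$-orbit. Stabilisers of curves are finitely generated, and there are finitely many orbits of edges. We can therefore choose a finite symmetric set $\Sigma\subset\Mod(S)$ with two properties: it contains generators of the stabiliser of each $z\in Z$, and every oriented edge has the form $(\gamma z,\gamma sz')$ with $\gamma\in\Mod(S)$, $s\in\Sigma$ and $z,z'\in Z$. Take $X$ as in Theorem \ref{known}(b), containing $Z$, $X_0$ and all the sets $sX_0$ with $s\in\Sigma$. Let $R$ be its diameter in $\cc(S)$.

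Whenever $\gamma X\subset U_1$, let $\phi_\gamma$ be the automorphism which agrees with $f$ on $\gamma X$. If $\phi_\gamma$ and $\phi_{\gamma s}$ are both defined, where $s\in\Sigma$, then they agree on $\gamma sX_0$ and so are equal.

Let $c\in U_{R+1}$ be a curve, in the orbit of $z\in Z$. Then $\phi_\gamma$ is defined for every $\gamma$ with $\gamma z=c$. By the first property of $\Sigma$, it does not depend on the choice of $\gamma$. Call it $\phi_c$, and note that $\phi_c(c)=f(c)$. By the second property, $\phi_c=\phi_{c'}$ for disjoint curves $c,c'\in U_{R+1}$. Lemma \ref{ending}(c), applied to $U_{R+1}$, gives a set $V$ on whose curves $f$ agrees with a single automorphism $\phi$.

By Theorem \ref{known}(a), only the case $S=S_{1,2}$ remains. Here $\phi$ is induced by a homeomorphism of the sphere $S/\iota$ with five marked points. This homeomorphism lifts to $S$ provided that it fixes the image $p$ of the cusps. In a pants decomposition of this sphere, exactly one marked point is alone in its pair of pants. That point is $p$ if and only if both pairs of pants of the corresponding decomposition of $S$ have two sides. Since $V_2$ contains a curve, there is such a decomposition with both curves in $V$. By Lemma \ref{type} its image is of the same kind, so $p$ is fixed.
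\end{proof}

\section{Non-compact isolated leaves}

In this section and the next two, $f:U\to\gl(S)$ is an admissible map which fixes every curve in $U$. We consider only spiral leaves $\ell$ such that the components of $\omega(\ell)$ belong to $U_1$.

\begin{lemma}\label{star}
We have $f(\bar\ell)=\omega(\ell)\cup\ell^*$ for a spiral leaf $\ell^*$ with $\omega(\ell^*)\subset\omega(\ell)$. Moreover:
\begin{enumerate}[(a)]
\item a curve which does not cross $\bar\ell$ does not cross $\ell^*$;
\item if $\bar\ell$ and $\bar m$ do not cross, then $\ell^*$ and $m^*$ do not cross;
\item if in addition $\ell\neq m$ and $\omega(\ell)=\omega(m)$, then $\ell^*\neq m^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a pants decomposition $P$ with $\bar\ell\in\St(P)$. It contains $\omega(\ell)$, so $\St(P)\subset U$. A union of components of $P$ is contained in its image, and hence is fixed by Lemma \ref{rank}. So $f(\bar\ell)$ lies in $\St(P)$, and it is obtained from $\omega(\ell)$ by adding either one component $a$ of $P$ or one spiral leaf. The first possibility is excluded, because $f$ fixes $\omega(\ell)\cup a$ and is injective on $[\omega(\ell),P\cup\ell]$. Parts (a) and (b) follow from Lemma \ref{basic}(a). Part (c) follows from injectivity on $[\omega(\ell),\bar\ell\cup\bar m]$.
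\end{proof}

\begin{definition}
Two loops at $c$ are \emph{partners} if they are disjoint, lie on opposite sides of $c$, and have the same sign.
\end{definition}

\begin{lemma}\label{twist}
Let $c\in U_1$ be a curve.
\begin{enumerate}[(a)]
\item If $\ell,m$ are partners at $c$, then $\{\ell^*,m^*\}=\{\ell,m\}$. In particular, $\ell^*=\ell$ if $\ell$ has two different partners.
\item If $s$ is a seam joining the two sides of $c$ with equal signs, then $s^*=s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join the arcs of $\ell$ and $m$ across $c$ to form a curve $d$ meeting $c$ twice. The images of $d$ under the powers of the left or right Dehn twist about $c$, according to the sign, converge to $\mu=c\cup\ell\cup m$. They eventually lie in $U$ and are then fixed. Thus $f(\mu)\supset\mu$ by Lemma \ref{basic}(b). The pairs of pants $Q(\ell)$ and $Q(m)$ are disjoint, so $\mu\in\St(P)$ for some pants decomposition $P$. Lemma \ref{rank} gives $f(\mu)=\mu$, and (a) follows from Lemma \ref{star}(c). For (b), argue in the same way after closing up the arc of $s$ to a curve meeting $c$ once.
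\end{proof}

\begin{proposition}\label{loops}
Let $\ell$ be a loop at a curve $c\in U_1$. If $S$ is not hyperelliptic, or if $c$ is separating, then $\ell^*=\ell$. Otherwise $\ell^*\in\{\ell,\iota\ell\}$, and $\ell$ has no partner other than $\iota\ell$.
\end{proposition}

\begin{proof}
Let $Q=Q(\ell)$, and let $\partial Q$ be the multicurve bounding it.

\emph{Case 1: only one side of $c$ is a side of $Q$.} Let $Y$ be the component of $S\setminus\partial Q$ on the other side of $c$. The partners of $\ell$ are the loops at $c$ in $Y$ with the sign of $\ell$. If $Y$ is not a pair of pants, there are infinitely many of them, and $\ell^*=\ell$.

If $Y$ is a pair of pants, there is a unique partner $m$, and $Q(m)=Y$. Let $Y'$ be the component of $S\setminus\partial Y$ containing $Q$. If $Y'$ is not a pair of pants, then $m^*=m$ by the preceding paragraph, and hence $\ell^*=\ell$. Otherwise $Y'=Q$, and $S$ is obtained by gluing $Q$ to $Y$ along all their sides. As $\xi\geq2$, the surface is hyperelliptic and $c$ is non-separating. Then $\iota$ exchanges $Q$ and $Y$, so $m=\iota\ell$ and $\ell^*\in\{\ell,\iota\ell\}$.

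This last situation always occurs in Case 1 if $S$ is hyperelliptic and $c$ is non-separating. Indeed, $\iota$ then preserves $\partial Q$ and exchanges the sides of $c$, so $Y=\iota Q$.

\emph{Case 2: both sides of $c$ are sides of $Q$.} Number them so that $\ell=\epsilon e_1$ and the other side is $2$. Side $3$ lies on a curve $b$ bounding the one-holed torus $Q\cup c$. The leaf $\ell^*$ has both ends on $c$ and does not cross $b$, so it lies in $Q$. By Lemmas \ref{star} and \ref{twist}(b), it is distinct and disjoint from the seam $\epsilon e_1+\epsilon e_2$. By \eqref{rules},
\[
\ell^*\in\{\epsilon e_1,\epsilon e_2\}.
\]
The arc of $\epsilon e_2$ cuts off from $S\setminus c$ an annulus around side $1$. Hence $\epsilon e_2$ crosses every loop of sign $\epsilon$ on side $1$. Symmetrically, $\ell$ has no partner. If $S$ is hyperelliptic, then $\epsilon e_2=\iota\ell$ and we are done.

If not, take an essential arc outside the one-holed torus with endpoints on $b$. Prolong both its ends along parallel copies of the arc of $Q$ from side $3$ to side $1$. This defines a loop $m$ of sign $\epsilon$ on side $1$, disjoint from $\ell$. If its arc separates $S\setminus c$, then both pieces have genus or a cusp. So it cuts off no annulus around side $2$, and Case 1 gives $m^*=m$. Thus $\ell^*$ does not cross $m$, which excludes $\epsilon e_2$.
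\end{proof}

\section{The hyperelliptic involution}

We now show that the choices between $\ell$ and $\iota\ell$ are consistent.

\begin{proposition}\label{hyper}
Let $S$ be hyperelliptic. There is a function $\sigma$ from the curves in $U_3$ to $\{0,1\}$, taking equal values on disjoint curves, such that $\ell^*=\iota^{\sigma(c)}\ell$ for every loop $\ell$ at a curve $c\in U_3$.
\end{proposition}

\begin{proof}
For a loop $\ell$ at a non-separating curve of $U_1$, define $\sigma(\ell)$ by $\ell^*=\iota^{\sigma(\ell)}\ell$. Lemma \ref{star}(b) gives the following rule:
\begin{equation}\label{rule}
\text{if $\bar\ell,\bar m$ do not cross and $\ell,\iota m$ cross, then $\sigma(\ell)=\sigma(m)$.}
\end{equation}

Let $c\in U_2$ be non-separating, and let $\ell\neq m$ be disjoint loops on the same side of $c$. They have the same sign. By Proposition \ref{loops}, $\iota m$ is not a partner of $\ell$, so it crosses $\ell$. Hence $\sigma(\ell)=\sigma(m)$. The disjointness graph of essential arcs of $S\setminus c$ with both ends on a given side is connected \cite{Ha}. So, for loops at $c$, the value of $\sigma$ depends only on the side and the sign.

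Extend $c$ to any pants decomposition by non-separating curves, with pairs of pants $Q$ and $\iota Q$. Distinct loops $\ell,m$ of $Q$ cross, so \eqref{rule} gives $\sigma(\ell)=\sigma(\iota m)$. Since $Q$ contains at least four loops, $\sigma$ is constant on the loops of $Q\cup\iota Q$. Therefore all loops at $c$ have the same value $\sigma(c)$. Two disjoint non-separating curves of $U_2$ lie in a common decomposition of this kind, so they have the same value.

Now let $b\in U_3$ be separating, and let $W$ be an open one-holed torus bounded by $b$. The curves in $W$ belong to $U_2$. We claim that $\sigma$ is constant on them. Identify the laminations contained in $W$ with those of a once-punctured torus. A loop then becomes a leaf bounding a punctured monogon, and $\iota$ becomes the elliptic involution.

Suppose that the claim is false. The circle of slopes is connected and the curves are dense in it. So there are curves $c_i,c_i'$ in $W$ whose slopes have a common limit $t$, with $\sigma(c_i)=0$ and $\sigma(c_i')=1$. Let $\mu_i,\mu_i'$ be the closures of loops in $W$ at these curves. After passing to subsequences, they converge to laminations $\mu,\mu'$ of slope $t$. Each of these has a leaf bounding a punctured monogon, since a limit of punctured monogons is a punctured monogon. Lemma \ref{basic}(b) gives
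\[
f(\mu)\supset\mu,\qquad f(\mu')\supset\iota\mu' .
\]
If $t$ is the slope of a curve $c$, these two leaves are loops $\ell,\ell'$ at $c$, and each crosses its image under $\iota$. As $\ell^*\subset f(\mu)$, we get $\sigma(c)=0$. As $(\ell')^*\subset f(\mu')$, we get $\sigma(c)=1$, a contradiction.

Otherwise, the complement of the minimal lamination of slope $t$ is a punctured bigon. There are exactly two ways of adding a leaf to it. These two leaves cross, and $\iota$ exchanges them. Replacing $\mu_i'$ by $\iota\mu_i'$ if necessary, we may assume that $\mu'=\mu$. Then $f(\mu)$ contains both $\mu$ and $\iota\mu$, which is impossible. This proves the claim.

The curves disjoint from $b$ lie in one or two such tori, and curves in different tori are disjoint. So $\sigma$ takes a single value on all of them, which we call $\sigma(b)$. Finally, a loop $\ell$ at $b$ satisfies $\ell^*=\ell=\iota\ell$, by Proposition \ref{loops} applied to $f$ and to $\iota$.
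\end{proof}

\section{Finite laminations}

\begin{proposition}\label{identity}
Suppose that $\ell^*=\ell$ for every loop at a curve of $U_1$. Then $f$ is the identity on $U_4$.
\end{proposition}

\begin{proof}
Let $\ell=\epsilon e_i+\delta e_j$ be a seam in a component $Q$ of $S\setminus P$, where $P$ is a pants decomposition. By Lemma \ref{star}, $\ell^*$ lies in a component $Q'$ with a side on $\omega(\ell)$. The two loops of $Q'$ on that side are fixed, and by \eqref{rules} every leaf of $Q'$ crosses one of them. If $Q'\neq Q$, neither loop crosses $\bar\ell$, contrary to Lemma \ref{star}(b). So $\ell^*\subset Q$. It crosses neither $\epsilon e_i$ nor $\delta e_j$, and $\ell$ is the only leaf of $Q$ with this property. Hence $\ell^*=\ell$.

It follows that $f(\mu)\supset\mu$ for every finite $\mu\in U_2$. Now let $\mu\in U_3$ be finite, and extend it to a finite maximal lamination $\nu\in U_2$. Then $f(\nu)=\nu$ by maximality. Applying $f$ to a chain from $\mu$ to $\nu$ as in Lemma \ref{height}, we find $h(f(\mu))\leq h(\mu)$. Therefore $f(\mu)=\mu$.

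Finite laminations are dense in the open set $U_3$. So Lemma \ref{basic}(b) gives $f(\mu)\supset\mu$ for all $\mu\in U_3$. If $\mu\in U_4$, its maximal extensions belong to $U_3$ and are thus fixed. The same comparison of heights gives $f(\mu)=\mu$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{local}]
By Proposition \ref{curves}, after shrinking $U$ and composing $f$ with a homeomorphism, we may assume that $S'=S$ and that $f$ fixes the curves in $U$. If $S$ is not hyperelliptic, Proposition \ref{loops} gives the hypothesis of Proposition \ref{identity}. If it is, apply Lemma \ref{ending}(c) to $U_3$. The function $\sigma$ of Proposition \ref{hyper} is constant on the curves of the resulting set $V$, and the hypothesis holds once $f$ is replaced by $\iota^\sigma\circ f|_V$. In both cases Proposition \ref{identity} and Lemma \ref{ending} show that $f$ is the identity on a left and right neighbourhood of $E(\lambda)$.

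For uniqueness, suppose that a mapping class is the identity on an open set $V\supset E(\lambda)$. With the notation of Proposition \ref{curves}, the set $V_R$ contains a curve, so $V$ contains a translate of $X_0$. The class therefore acts trivially on $\cc(S)$. It is not $\iota$, because on a hyperelliptic surface $V$ contains the closure of a loop at a non-separating curve. So it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{local} near a maximal ending lamination $\lambda$. After composing with a homeomorphism, we may assume that $S'=S$ and that $f$ is the identity near $\lambda$. By Lemma \ref{rank}, $f$ takes curves to curves.

Let $a,b$ be disjoint curves. Their images do not cross, and we claim that they are distinct. For the left topology this holds because every neighbourhood of $a\cup b$ contains $a$ and $b$. For the right topology, take a curve $d$ which crosses $a$ and is disjoint from $b$. Let $d_k$ be its image under the $k$-th power of the Dehn twist about $a$. Then $d_k$ converges to $a$ in the right topology. So the curves $f(d_k)$ converge to $f(a)$ in that topology, and they differ from $f(a)$ for large $k$ by local injectivity. They do not cross $f(b)$. If $f(a)=f(b)$, they would therefore avoid a fixed collar of $f(a)$, which is impossible.

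By Theorem \ref{known}(c), $f$ induces an automorphism of $\cc(S)$. This automorphism fixes a translate of $X_0$ pointwise, so $f$ fixes every curve. We now apply Propositions \ref{loops}, \ref{hyper} and \ref{identity} with $U=\gl(S)$. Since $\cc(S)$ is connected, they show that $f$ is the identity or $\iota$. The uniqueness in Theorem \ref{local} excludes $\iota$, and it also gives the uniqueness asserted here.
\end{proof}

\begin{corollary}\label{infinite}
Let $M$ be a connected orientable surface of infinite type, with a complete hyperbolic metric obtained by gluing pairs of pants. Then $\Mod(M)$ is naturally isomorphic to the group of homeomorphisms, for the left topology, of the space of compact laminations of $M$.
\end{corollary}

\begin{proof}
Curves are the isolated points of the left topology, and two laminations do not cross exactly when some lamination contains both. So a homeomorphism $f$ induces an automorphism of $\cc(M)$. The map $\Mod(M)\to\operatorname{Aut}\cc(M)$ is an isomorphism \cite{BDR,HMV}. It thus suffices to show that $f$ is the identity if it fixes all curves.

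Exhaust $M$ by the interiors $F$ of finite-type subsurfaces with geodesic boundary and complexity at least four. A compact lamination lies in $F$ if and only if it neither contains nor crosses a curve of $M\setminus F$. Hence $f$ restricts to a homeomorphism of $\gl(F)$, where $F$ is regarded as a punctured surface. This restriction is the identity by Theorems \ref{main} and \ref{known}(a).
\end{proof}

\section{Counterexamples}\label{s:examples}

We prove Theorem \ref{sharp}. By compactness, a map between lamination spaces which preserves inclusion and is Hausdorff continuous is also continuous for the left and right topologies. We use this in (a)--(d).

\begin{proof}[Proof of (a)]
Let $\varphi$ be an orientation-preserving pseudo-Anosov class, and let $I$ be a closed arc of the circle of slopes bounded by its two fixed points. Only finitely many laminations have slope in $\partial I$. After passing to a power, $\varphi$ fixes each of them. Put $f=\varphi$ on the laminations with slope in $I$, and let $f$ be the identity elsewhere. Both $f$ and $f^{-1}$ are continuous and preserve inclusion. A mapping class which fixes an arc of slopes pointwise fixes all slopes, so $f$ is not induced by a mapping class.
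\end{proof}

\begin{proof}[Proof of (b)]
Let $c$ be a one-sided curve. For each lamination containing $c$, reverse the direction of all the ends which spiral onto $c$, and leave the other laminations unchanged. This defines a non-trivial inclusion-preserving involution $r_c$. We show that it is continuous. The reason is the stability of one-sided curves, which Scharlemann \cite{Sc} observed for measured laminations.

Lift $c$ to the imaginary axis, so that the corresponding glide reflection acts on $\mathbb R$ by $x\mapsto-ax$ with $a>1$. Consider a geodesic with finite non-zero endpoints $x,y$ such that $|y|>a^2|x|$. It crosses its image under the glide reflection if $xy<0$, and its image under the square if $xy>0$. Hence a simple geodesic which is almost tangent to $c$ equals $c$ or spirals onto it. The set $K$ of laminations containing $c$ is therefore open and closed.

Cutting along $c$ gives a surface $F$ with one boundary geodesic. Write $K=K_0\sqcup K_+\sqcup K_-$, according as no end spirals onto $\partial F$ or the ends do so in one direction or the other. A simple complete geodesic in the interior of $F$ which meets a thin collar of $\partial F$ spirals onto it. So these three sets are closed.

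Let $F'$ be obtained from $F$ by replacing the boundary by a cusp. There is a continuous equivariant map between the boundary circles of the universal covers which collapses each lift of $\partial F$ to a parabolic point. It induces continuous bijections from $K_+$ and from $K_-$ onto the same Hausdorff space, namely the space of non-compact laminations of $F'$ which go out to the new cusp and to no other. These bijections are homeomorphisms by compactness. Thus $r_c$ exchanges $K_+$ and $K_-$ homeomorphically, and it is the identity elsewhere.

The surfaces in question have infinitely many one-sided curves \cite{Sc}. The maps $r_c$ are pairwise distinct and fix all curves, whereas only finitely many mapping classes fix all curves.
\end{proof}

\begin{proof}[Proof of (c)]
We adapt the puncturing construction for curve complexes; see \cite{RS}. The union of the simple complete geodesics of $S_{g,0}$ is nowhere dense \cite{BS}. Slit the surface along a short geodesic segment disjoint from the closure of this union. Glue in a hyperbolic surface of genus $g'-g$ with one geodesic boundary component of the matching length. The result is a surface of genus $g'$ with two cone points of angle $3\pi$, so its universal cover is $\mathrm{CAT}(-1)$. The leaves of a lamination of $S_{g,0}$ remain disjoint simple geodesics in it. Geodesics of the universal cover correspond homeomorphically to pairs of distinct points at infinity. Straightening the leaves for a smooth hyperbolic metric therefore gives a continuous inclusion-preserving injection.
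\end{proof}

\begin{proof}[Proof of (d)]
Let $\ell$ be a seam joining the two sides of a non-separating curve $c$ with opposite signs. A simple geodesic which winds many times towards $c$ either spirals onto $c$, or crosses $c$ and winds with the same sign on the other side. If it follows a long enough segment of $\ell$, the second behaviour at either end would make it cross itself. So it equals $\ell$. Hence the laminations containing $\ell$ form an open and closed set. If $\mu_i\to\mu$ within this set, a limit of $\mu_i\setminus\ell$ contains $c$, does not contain $\ell$, and has union $\mu$ with $\ell$. So $\mu\mapsto\mu\setminus\ell$ is continuous. It preserves inclusion, is at most two-to-one, and identifies $\bar\ell$ with $c$.
\end{proof}

\begin{proof}[Proof of (e)]
Choose $\nu\supsetneq\lambda$. Since $E(\lambda)$ is finite, there is a left-open set $U$ with $U\cap E(\lambda)=\{\lambda\}$. Put $f(\lambda)=\nu$, and $f(\mu)=\mu$ for all other $\mu\in U$. This map is injective. A sequence which takes the value $\lambda$ infinitely often has no left limit in $U$ other than $\lambda$, and $f(\mu)\supset\mu$ for all $\mu$. It follows that $f$ is continuous for the left topology. No mapping class takes $\lambda$ to $\nu$, since their heights differ.
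\end{proof}

The map in (e) is not open. We do not know whether, on a closed orientable surface, a germ of homeomorphism for the left topology at a non-maximal ending lamination always comes from a mapping class. It would also be interesting to determine the full homeomorphism group in the non-orientable case.

\end{document}
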